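\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\concat}{^\smallfrown}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\DPB}{\mathsf{CD}\text{-}\mathsf{PB}}
\newcommand{\JI}{\mathsf{JI}}
\newcommand{\LwCA}{\mathsf{L_{\omega_1,\omega}}\text{-}\mathsf{CA}}
\newcommand{\DCA}{\Delta^1_1\text{-}\mathsf{CA}_0}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\WAC}{\text{weak-}\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\RAC}{\mathsf{Rec}\text{-}\mathsf{AC}}
\newcommand{\HYP}{\mathit{HYP}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sent}[1]{\ulcorner #1\urcorner}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

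\title{Completely determined formulas and unique choice in reverse math}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\LwCA$, the principle of comprehension for completely
determined infinitary formulas, is strictly weaker than weak (that is,
unique) $\Sigma^1_1$ choice. Whether the two are equivalent had been
open since Montalb\'an introduced the former in 2006. We show that $\LwCA$
is equivalent to choice for witnesses produced by transfinite recursion,
and we build an $\omega$-model in which it holds while unique choice fails.
The model also satisfies that every completely determined Borel set has the
property of Baire.
\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics sorts theorems by the set existence axioms needed to
prove them over the base theory $\RCA$. Most theorems turn out to be
equivalent to one of five systems, for which see \cite{sosa}. A
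long-studied family of exceptions consists of the \emph{theories of
hyperarithmetic analysis}, whose least $\omega$-model containing a given set
$Z$ is $\HYP(Z)$. Here we compare two of the weakest of these theories.

The first is \emph{weak $\Sigma^1_1$ choice} ($\WAC$). It says that if each
of countably many arithmetic conditions has exactly one solution, then the
solutions can be collected into a sequence. The second is $\LwCA$. It says
that if each of countably many infinitary formulas has an evaluation map,
then the set of true ones exists. Evaluation maps are unique, so the first
principle implies the second. To ask about the converse is to ask whether
collecting sets that are defined \emph{by recursion} is as hard as
collecting sets that are defined \emph{implicitly}.

These principles belong to the chain
$$\SAC \longrightarrow \DCA \longrightarrow \WAC \longrightarrow \LwCA
\longrightarrow \JI .$$
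Steel \cite{Steel} showed that the first implication is strict, and van
Wesep \cite{vanWesep} did the same for the second. Montalb\'an \cite{Mon06}
introduced the last two principles ($\LwCA$ appears there as
$\mathsf{CDG}$-$\mathsf{CA}$) and separated them. Steel's method has since
produced many other separations; see \cite{Mon08,Neeman,Conidis,Goh} and
the recent account in \cite{Hashimoto}. As far as we know, the third
implication has remained unresolved. It is the only arrow in
\cite[Figure 1]{ADMSW} which is not marked as strict. Our main theorem is
that it does not reverse.

\begin{theorem}\label{thm:main}
There is an $\omega$-model of $\LwCA$ in which $\WAC$ fails. In fact, the
model contains a sequence of trees, each with exactly one branch in the
model, such that no set in the model computes branches through infinitely
many of them.
\end{theorem}

The failure is not due to a general shortage of choice. Let $\RAC$ be the
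scheme of $\Sigma^1_1$ choice, with no uniqueness assumption, for witnesses
that are initial segments of arithmetic transfinite recursions
(Definition \ref{def:rac}).

\begin{theorem}\label{thm:rac}
Over $\RCA$, $\LwCA$ is equivalent to $\RAC$.
\end{theorem}

Our approach comes from the work of Astor, Dzhafarov, Montalb\'an, Solomon
and Westrick \cite{ADMSW} on the principle $\DPB$, which says that
completely determined Borel sets have the property of Baire. They obtain
$\LwCA$ in a union of Cohen extensions by showing that those extensions add
no evaluation maps for old formulas. The reason is that two mutually generic
reals must produce the same map, which therefore lies in the ground model.
They then obtain Baire decompositions by polling generics, and verify the
outcome by an induction on the code, carried out inside the model.

The two-generics argument applies equally well to any unique witness, so it
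cannot separate $\LwCA$ from $\WAC$ as it stands. Indeed, in our model the
new reals are the unique branches of trees, and no second branch is
available for comparison. We poll finite \emph{would-be} branches instead.
These cannot be told from the real one at a given level of the
hyperarithmetic hierarchy. The poll is reliable only about sets which already
lie in the ground model, but it computes them with a uniform bound. An
induction inside the model turns this bound into the statement that no
evaluation maps are added. This last step is where evaluation maps differ
from other unique witnesses.

As an application, we strengthen Theorem \ref{thm:main}. It is shown in
\cite{ADMSW} that $\DPB$ strictly implies $\LwCA$, and it is asked there
which other theories of hyperarithmetic analysis it implies.

\begin{theorem}\label{thm:pb}
There is an $\omega$-model of $\DPB$ in which $\WAC$ fails.
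\end{theorem}

Jullien's indecomposability theorem and the arithmetic Bolzano--Weierstrass
theorem each imply $\WAC$ in the presence of $\Sigma^1_1$ induction
\cite{Neeman,Conidis}. So $\DPB$ implies neither of them.

\begin{figure}[ht]
\begin{tikzpicture}[semithick]
\node (A) at (0,4) {$\SAC$};
\node (B) at (0,3) {$\DCA$};
\node (C) at (0,2) {$\WAC$};
\node (D) at (0,1) {$\LwCA$};
\node (E) at (0,0) {$\JI$};
\node (P) at (-4,2) {$\DPB$};
\draw[->] (A)--(B);
\draw[->] (B)--(C);
\draw[->] (C)--node[right]{$*$}(D);
\draw[->] (D)--(E);
\draw[->] (P)--(D);
\draw[->,dashed] (P)--node[above]{$*$}(C);
\end{tikzpicture}
\caption{Solid arrows are strict implications, and the dashed arrow is a
non-implication. A star marks a new separation.}
\end{figure}

Section \ref{sec:prelim} contains the preliminaries. In Section
\ref{sec:rac} we prove Theorem \ref{thm:rac}. In Section \ref{sec:bounded}
we give a condition under which an extension adds no evaluation maps.
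Section \ref{sec:tags} constructs the model, and Section \ref{sec:main}
verifies the condition and proves Theorem \ref{thm:main}. Theorem
\ref{thm:pb} is proved in Section \ref{sec:pb}, and Section
\ref{sec:questions} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation, formulas and evaluation maps}

We write $\lambda$ for the empty string and $\Phi_j$ for the $j$th Turing
functional. If $\varphi\subseteq\omega^{<\omega}$ is a tree and
$\sigma\in\varphi$, then
$\varphi_\sigma=\{\tau:\sigma\concat\tau\in\varphi\}$. If $e$ is a function
on $\varphi$, then $e_\sigma$ is the function on $\varphi_\sigma$ given by
$e_\sigma(\tau)=e(\sigma\concat\tau)$. We identify an $\omega$-model with its
second-order part.

\begin{definition}
A \emph{labeled tree} is a tree $\varphi\subseteq\omega^{<\omega}$ with a
label $\cup$ or $\cap$ at each interior node and a label {\tt true} or
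{\tt false} at each leaf. An \emph{evaluation map} for $\varphi$ is a
function $e:\varphi\to\{0,1\}$ which takes the value $1$ at exactly the
following nodes: the leaves labeled {\tt true}, the $\cup$ nodes with some
child of value $1$, and the $\cap$ nodes all of whose children have value
$1$.

A \emph{formula} is a well-founded labeled tree. It is \emph{completely
determined} if it has an evaluation map, and \emph{true} if it has one with
$e(\lambda)=1$.
\end{definition}

Two evaluation maps which disagree at a node must disagree at one of its
children. So two different evaluation maps, together with $\varphi$, compute
a path through $\varphi$, and a formula has at most one. Note that a formula
in the sense of an $\omega$-model is a labeled tree with no path \emph{in
that model}. It may really be ill-founded.

\subsection{Some theories of hyperarithmetic analysis}

All principles are taken over $\RCA$. The principle $\LwCA$ states that for
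every sequence $\langle\varphi_k\rangle_{k\in\mathbb N}$ of completely
determined formulas, the set $\{k:\varphi_k\text{ is true}\}$ exists. The
scheme $\SAC$ states that
$$\forall n\,\exists X\,\psi(n,X)\ \rightarrow\
\exists\langle X_n\rangle_{n\in\mathbb N}\,\forall n\,\psi(n,X_n)$$
for arithmetic $\psi$ with set parameters. The scheme $\WAC$ is the same,
with $\exists!X$ in the hypothesis. We will not need the definitions of
$\DCA$ and $\JI$.

\subsection{Hyperarithmetic sets and genericity}

Throughout, $\kappa=\omega_1^{ck}$ and $\mathbb A=L_\kappa$. We use the
following standard facts, for which see \cite{Barwise,Sacks} and
\cite[Section VIII.4]{sosa}.

\begin{enumerate}
\item[(H1)] $\HYP(Z)$ is the least $\omega$-model of $\SAC$ containing $Z$.
\item[(H2)] The set $\mathbb A$ is admissible, each of its elements is
countable in $\mathbb A$, and its reals are the hyperarithmetic ones. The
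least admissible set containing $\omega$ and $Z$ includes $\mathbb A$, and
its reals are those of $\HYP(Z)$.
\item[(H3)] If $E\subseteq2^\omega$ is $\Delta^1_1(Z)$, then there are an
open set $U$ and dense open sets $D_k$, all coded by a single element of
$\HYP(Z)$, such that $E$ and $U$ agree on $\bigcap_kD_k$.
\end{enumerate}

A real is \emph{$\Delta^1_1(Z)$-generic} if it meets every dense set of
strings in $\HYP(Z)$. By (H3), a $\Delta^1_1(Z)$ set containing such a real
is comeager in some basic open set.

\section{$\LwCA$ as a choice principle}\label{sec:rac}

Given a linear order $W$, a set $Y$ and $b\in W$, let
$Y^b=\{\langle k,d\rangle\in Y:d<_Wb\}$. Given an arithmetic formula
$\theta$, we say that $Y$ is an \emph{$n$th $\theta$-hierarchy below $a$} if
$$Y=\{\langle k,b\rangle: b<_Wa\text{ and }\theta(n,k,b,Y^b)\}.$$

\begin{definition}\label{def:rac}
$\RAC$ is the following scheme, for arithmetic $\theta$ and $\psi$ with set
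parameters. Let $W$ be a well-order. Suppose that for each $n$ there are
$a\in W$ and an $n$th $\theta$-hierarchy $Y$ below $a$ such that
$\psi(n,a,Y)$. Then there is a sequence
$\langle(a_n,Y_n)\rangle_{n\in\mathbb N}$ of such pairs.
\end{definition}

The obvious formula describing the recursion need not be completely
determined, since the hierarchy might not continue along all of $W$. We
repair this with a simple form of the decoration method of \cite{ADMSW} (see
also \cite{TWW}). Each stage receives an extra clause which fixes its value
once a witness has appeared.

\begin{proof}[Proof of Theorem \ref{thm:rac}]
Both principles imply $\ACA$. Indeed, let $g$ be a function. For each $n$,
$\RCA$ proves by cases that the formula $\bigvee_i(g(i)=n)$ is completely
determined. It also proves that the one-step recursion which records whether
$n$ is in the range of $g$ has a solution. So either principle yields the
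range of $g$.

Assume $\LwCA$ and the hypothesis of $\RAC$. Let
$$\theta^*(n,k,b,U)\quad\equiv\quad
\theta(n,k,b,U)\ \wedge\ \forall d\leq_Wb\ \neg\psi(n,d,U^d).$$
Define a labeled tree $\varphi_{n,k,b}$ by unfolding $\theta^*(n,k,b,U)$ in
negation normal form, with $b$ as the current stage. Connectives and number
quantifiers become $\cup$ and $\cap$ nodes. A literal not involving $U$
becomes a leaf carrying its truth value. A literal
$\langle k',b'\rangle\in U$, with $b'$ below the current stage, becomes a
node whose only child begins the unfolding of $\theta^*(n,k',b',U)$ at stage
$b'$. Any other literal $j\in U$ becomes {\tt false}. Negated literals are
treated dually. An infinite path would yield a descending sequence in $W$,
so each $\varphi_{n,k,b}$ is a formula.

Fix $n$ and a witness $(a,Y)$. Passing to an initial segment, we may assume
that $\psi(n,b,Y^b)$ fails for all $b<_Wa$. Then for \emph{every} $b\in W$,
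$$\langle k,b\rangle\in Y\iff\theta^*(n,k,b,Y^b).$$
For $b<_Wa$ this holds because the extra clause is true. For $b\geq_Wa$ both
sides are false, the right side because of $d=a$. Now give each node of
$\varphi_{n,k,b}$ the truth value of its subformula when $U=Y^d$, where $d$
is the stage of that node. Only finitely many subformulas are involved, so
this function exists by $\ACA$. By the displayed equivalence it is an
evaluation map. Thus $\varphi_{n,k,b}$ is completely determined, and it is
true exactly when $\langle k,b\rangle\in Y$. So $\LwCA$ provides the
sequence $\langle Y_n\rangle$ of these witnesses, and $a_n$ is the least $b$
such that $\psi(n,b,Y_n^b)$.

Conversely, assume $\RAC$, and let $\langle\varphi_n\rangle$ be completely
determined formulas. Let $W$ be the Kleene--Brouwer order on the tree whose
$n$th immediate subtree is $\varphi_n$. Let the $n$th recursion compute the
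value of each node of $\varphi_n$ from its label and the values of its
children, and do nothing at other nodes. An $n$th hierarchy below the root
is then just an evaluation map for $\varphi_n$. So $\RAC$ yields the
sequence of evaluation maps, and with it the set of true formulas.
\end{proof}

\section{Bounded extensions}\label{sec:bounded}

An extension of a model can add evaluation maps for old formulas. For
example, a jump hierarchy along a pseudo-well-order is essentially such a
map. But such a hierarchy computes every hyperarithmetic set, so it reveals
old sets of unbounded complexity. We show that every new evaluation map must
do something of this kind.

\begin{definition}
Let $I\subseteq J$ be $\omega$-models of $\ACA$. We say that $J$ is
\emph{bounded over} $I$ if for every $Y\in J$ there is a $B\in I$ such that
for all $X\in I$,
$$X\leq_TY\implies X\leq_TB.$$
\end{definition}

\begin{lemma}\label{lem:descent}
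Suppose that $J$ is bounded over $I$. Let $\varphi\in I$ be a labeled tree
with no path in $J$, and let $e\in J$ be an evaluation map for $\varphi$.
Then $e\in I$.
\end{lemma}

\begin{proof}
Let $B\in I$ be a bound for $Y=e$. Call $\sigma\in\varphi$ \emph{settled} if
$e_\sigma\leq_TB$. The set of settled nodes is arithmetic in $e\oplus B$, so
it belongs to $J$.

We claim that if all children of $\sigma$ are settled, then so is $\sigma$.
For each child $\tau$, the map $e_\tau$ is the only evaluation map for
$\varphi_\tau$ in $J$. Hence $e_\tau=\Phi_j^B$ for the least $j$ such that
$\Phi_j^B$ is an evaluation map for $\varphi_\tau$. This description is
uniformly arithmetic in $B\oplus\varphi$. So $e_\sigma$ is arithmetic in
$B\oplus\varphi$, and therefore $e_\sigma\in I$. Since also
$e_\sigma\leq_Te$, the choice of $B$ gives $e_\sigma\leq_TB$.

If the root were unsettled, then by repeatedly passing to the least
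unsettled child we would obtain a path through $\varphi$ in $J$. So the root
is settled, and $e\in I$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $M$ be an $\omega$-model of $\ACA$. Suppose that every element of $M$
belongs to some $\omega$-model $I\subseteq M$ of $\SAC$ over which $M$ is
bounded. Then $M\models\LwCA$.
\end{proposition}

\begin{proof}
Let $\langle\varphi_k\rangle\in M$ be a sequence of formulas which are
completely determined in $M$, and choose such an $I$ containing the
sequence. By Lemma \ref{lem:descent}, the evaluation map for each
$\varphi_k$ lies in $I$. By $\SAC$ in $I$, the sequence of these maps lies
in $I$. It computes the set of $k$ such that $\varphi_k$ is true in $M$.
\end{proof}

\section{Tagging trees}\label{sec:tags}

We use a version of Steel's forcing \cite{Steel} which adds a sequence of
trees and marks one branch in each. It also adds Cohen reals, which matter
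only in Section \ref{sec:pb}. The lemmas of this section are adaptations of
Steel's. We include their proofs because we need them in a specific form.

A \emph{tag} is an element of $\kappa\cup\{\infty\}$. We put $\infty$ above
every ordinal, and adopt the convention that $\infty<\infty$.

\begin{definition}
A \emph{condition} $p$ of \emph{size} $\ell\in\omega$ consists of the
following data for each $n<\ell$.
\begin{enumerate}
\item A \emph{parent function} $t_n^p$ on $\{1,\dots,\ell-1\}$ with
$t_n^p(i)<i$. It makes $\{0,\dots,\ell-1\}$ into a tree with root $0$,
called the $n$th tree of $p$.
\item A tag $h^p_n(i)$ for each node $i<\ell$, such that
$h^p_n(i)<h^p_n(t^p_n(i))$ when $i>0$.
\item A set $g^p_{2n}\subseteq\ell$ of \emph{marked} nodes. The root is
marked, the parent of any other marked node is the preceding marked node,
and all marked nodes have tag $\infty$.
\item An arbitrary set $g^p_{2n+1}\subseteq\ell$, which we also view as a
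binary string of length $\ell$.
\end{enumerate}
For $k\leq\ell$, the condition $p\uhr k$ is obtained by keeping the data with
$n,i<k$. We write $q\leq p$, and say that $q$ \emph{extends} $p$, if
$p=q\uhr k$ for some $k$.
\end{definition}

Below, $F$ always denotes a finite subset of $\omega$. For $\gamma<\kappa$,
write $p\equiv_{\gamma,F}p'$ if $p$ and $p'$ have the same size, the same
parent functions and the same sets $g_m$ for $m\in F$, and at each node
their tags are either equal or both at least $\gamma$. The
\emph{$\gamma$-truncation} of $p$ is obtained by changing every tag
$\geq\gamma$ to $\infty$. It is a condition, and it is
$\equiv_{\gamma,F}$-equivalent to $p$ for every $F$.

If a node $i$ of $q$ has tag at least $\gamma$, let $d^q_\gamma(i)$ be the
largest $d$ for which there is a chain $i=i_0,\dots,i_d$ of nodes with tags
at least $\gamma$, each a child of the one before. The tag of $i$ is then at
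least $\gamma+d^q_\gamma(i)$.

\begin{lemma}\label{lem:extend}
If $p\equiv_{\gamma+\omega,F}p'$ and $q\leq p$, then there is a $q'\leq p'$
with $q'\equiv_{\gamma,F}q$. Moreover, each node of $q'$ which is not a node
of $p'$ has tag either $\infty$ or less than $\gamma+\omega$.
\end{lemma}

\begin{proof}
Call a node of $q$ \emph{new} if it is not a node of $p$. Give $q'$ the
parent functions of $q$, and the sets $g^q_m$ for $m\in F$. For $m\notin F$,
add nothing to $g^{p'}_m$, except that the root of each new tree is marked.
Old nodes keep their tags from $p'$. A new node $i$ is tagged with $\infty$
if it is marked in $q'$, with its $q$-tag if that is below $\gamma$, and
with $\gamma+d^q_\gamma(i)$ otherwise. A new node which is marked in $q'$ is
marked in $q$, so the tags in $q$ and $q'$ are always equal or both at least
$\gamma$.

It remains to check that in $q'$ a new node $i$ has a smaller tag than its
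parent $j$. If $i$ is marked, then so is $j$, and both tags are $\infty$. If
$i$ has $q$-tag below $\gamma$, then the $q'$-tag of $j$ is either its
$q$-tag or at least $\gamma$. In the remaining case, $i$ has $q'$-tag
$\gamma+d^q_\gamma(i)$, and $j$ has $q$-tag greater than this. If $j$ is
new, its $q'$-tag is $\infty$ or
$\gamma+d^q_\gamma(j)>\gamma+d^q_\gamma(i)$. If $j$ is old, its $q'$-tag is
either its $q$-tag or at least $\gamma+\omega$.
\end{proof}

The \emph{$F$-sentences} are the elements of $\mathbb A$ built from the
atoms ``$t_n(i)=j$'' and ``$i\in g_m$'', where $m\in F$, by negation and by
disjunctions of sets of sentences. Unlike the formulas of a model, sentences
are always truly well-founded. Atoms have rank $0$,
$\rk(\neg\chi)=\rk(\chi)+1$, and the rank of a disjunction is the supremum of
the ranks of its disjuncts. A condition \emph{forces} an atom if its data
include that fact. It forces a disjunction if it forces some disjunct, and
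it forces $\neg\chi$ if none of its extensions forces $\chi$. We write
$p\Vdash\chi$. This relation persists to extensions of $p$.

\begin{lemma}\label{lem:retag}
Let $\chi$ be an $F$-sentence of rank at most $\alpha$, and let
$p\equiv_{\omega\cdot\alpha,F}p'$. Then $p\Vdash\chi$ if and only if
$p'\Vdash\chi$. Also, the forcing relation is $\Delta_1$ over $\mathbb A$.
\end{lemma}

\begin{proof}
We use induction on $\chi$. Atoms and disjunctions are immediate. Suppose
$\chi=\neg\chi'$, and let $\gamma=\omega\cdot\rk(\chi')$, so that
$\gamma+\omega\leq\omega\cdot\alpha$. If some $q\leq p$ forces $\chi'$, then
the condition $q'\leq p'$ from Lemma \ref{lem:extend} forces $\chi'$ by
induction. The converse is symmetric.

Taking $p'=p$, we see that in the clause for $\neg\chi'$ it suffices to
consider extensions whose new tags are $\infty$ or below $\gamma+\omega$.
These form an element of $\mathbb A$, uniformly in $p$ and $\chi'$. So
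forcing is defined by a $\Sigma$-recursion in $\mathbb A$.
\end{proof}

A \emph{generic} is a sequence $G_0\geq G_1\geq\cdots$, with $G_\ell$ of size
$\ell$, which meets every dense set of conditions definable over $\mathbb A$
with parameters. Every condition lies on some generic. A generic determines
total parent functions $t_n$, taggings $h_n$ and sets $g_m$, and so gives a
truth value to each sentence. By the usual induction, a sentence is true if
and only if it is forced by some $G_\ell$.

An \emph{$F$-name} is a sequence $x=\langle x_k\rangle_{k\in\omega}\in\mathbb A$
of $F$-sentences. Its \emph{value} is $\{k:x_k\text{ is true}\}$. An
arithmetic statement $\psi$ about the values of $F$-names translates into an
$F$-sentence $\sent\psi$, and this translation is $\Sigma_1$ over
$\mathbb A$.

From now on we fix a generic $G$. Let $N_F$ be the set of values of
$F$-names, and put
$$Z_F=\bigoplus_nt_n\oplus\bigoplus_{m\in F}g_m,\qquad\qquad
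M=\bigcup_FN_F.$$
Each $N_F$ is an $\omega$-model of $\ACA$ containing $Z_F$.

\begin{lemma}\label{lem:hyp}
$N_F=\HYP(Z_F)$. In particular, $N_F\models\SAC$, and $M$ is closed under
join and hyperarithmetic reduction.
\end{lemma}

\begin{proof}
Names are evaluated by $\Sigma$-recursion from $Z_F$, so
$N_F\subseteq\HYP(Z_F)$ by (H2). By (H1), it is enough to show that
$N_F\models\SAC$. Let $\psi$ be arithmetic with parameters from $N_F$, and
suppose that for each $k$ some $X\in N_F$ satisfies $\psi(k,X)$. Let $D_k$
be the set of conditions forcing $\sent{\psi(k,x)}$ for some $F$-name $x$.
Then $G$ meets each $D_k$. The conditions below which either every $D_k$ is
dense or some $D_k$ is empty form a definable dense set. So there is a $p$
in $G$ below which every $D_k$ is dense.

Let $\beta_0<\kappa$ be infinite and above the ordinal tags of $p$. Given
$\beta_i$, by $\Sigma$-collection there is a least
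$\beta_{i+1}>\omega\cdot\beta_i$ with the following property. For each $k$,
and each $q\leq p$ whose ordinal tags are below $\beta_i$, there are
$r\leq q$ and an $F$-name $x$, both in $L_{\beta_{i+1}}$, such that
$\sent{\psi(k,x)}$ has rank below $\beta_{i+1}$ and is forced by $r$. By
admissibility $\beta=\sup_i\beta_i<\kappa$, and clearly
$\omega\cdot\beta=\beta$.

Let $k$ and $q\leq p$ be arbitrary. The $\beta$-truncation $q^*$ of $q$
extends $p$. So some $r\leq q^*$ forces $\sent{\psi(k,x)}$, where
$x\in L_\beta$ and this sentence has rank $\alpha<\beta$. Since
$\omega\cdot\alpha+\omega<\beta$, Lemmas \ref{lem:extend} and
\ref{lem:retag} give an extension of $q$ forcing the same sentence. By
genericity, each $k$ has a witness with a name in $L_\beta$.

The $F$-names in $L_\beta$ have an enumeration in $\mathbb A$, so the join
of their values belongs to $N_F$. Choosing the first witness for each $k$
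from this join is an arithmetic operation.
\end{proof}

Although the tags are not mentioned in sentences, any bounded part of them
can be recovered.

\begin{lemma}\label{lem:tags}
There are $\emptyset$-sentences $\rho_{n,i,\delta}$, given by a function
which is $\Sigma_1$ over $\mathbb A$, such that for $\delta<\kappa$ the
sentence $\rho_{n,i,\delta}$ is true if and only if $h_n(i)\geq\delta$.
\end{lemma}

\begin{proof}
By genericity, a node has children with all ordinal tags smaller than its
own. So we may define recursively
$$\rho_{n,i,\delta}=\bigwedge_{\eta<\delta}\ \bigvee_{j>i}\
\bigl(t_n(j)=i\ \wedge\ \rho_{n,j,\eta}\bigr).\qedhere$$
\end{proof}

A \emph{branch} of $t_n$ is an infinite set containing $0$, in which the
parent of each nonzero element is the preceding element. This is an
arithmetic property. By genericity, $g_{2n}$ is a branch of $t_n$.

\begin{lemma}\label{lem:branches}
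If $b\in N_F$ is a branch of $t_n$, then $2n\in F$ and $b=g_{2n}$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero $i\in b$ such that $i\notin g_{2n}$ or
$2n\notin F$. Since $i$ lies on a branch, $i$ and its parent have tag
$\infty$. Let $x$ be an $F$-name for $b$. Take $p$ in $G$, of size greater
than $n$ and $i$, which forces the sentence $\chi$ saying that $x$ is a
branch of $t_n$ containing $i$. Let $\gamma=\omega\cdot\rk(\chi)$.

Modify $p$ on the nodes of the $n$th tree consisting of $i$ and its
descendants. Remove any marks from them, and give each such node $j$ whose
tag is at least $\gamma$ the tag $\gamma+d^p_\gamma(j)$. The result is a
condition $p'$. Marks were removed only if $2n\notin F$, so
$p'\equiv_{\gamma,F}p$, and hence $p'\Vdash\chi$. A generic through $p'$
now has a branch passing through a node with an ordinal tag. The tags along
that branch give an infinite descending sequence of ordinals, a
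contradiction.
\end{proof}

\section{$\LwCA$ does not imply $\WAC$}\label{sec:main}

It remains to show that $M$ is bounded over each $N_F$. Suppose that an old
set $X$ is computed from a new set $Y$. The model $N_F$ does not know the
marked branches used to define $Y$. It does know the tags up to any fixed
level, so it can list the finite branches whose tags are high enough to pass
for $\infty$ as far as $Y$ is concerned. We let each of these vote on $X$.
Conditions which match the true tags up to a fixed level are also used in
Steel's proof of $\Delta^1_1$ comprehension \cite{Steel}. What matters here
is that the level depends on $Y$ alone, however complicated the name for $X$
may be.

\begin{proposition}\label{prop:bounded}
For each $F$, $M$ is bounded over $N_F$.
\end{proposition}

\begin{proof}
Let $Y\in M$. Choose a finite $F'\supseteq F$ and an $F'$-name $y$ for $Y$,
and let $\chi_{j,k}=\sent{\Phi_j^y(k)=1}$. This double sequence belongs to
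$\mathbb A$, so some $\alpha<\kappa$ is greater than the ranks of all its
terms. Let $\gamma=\omega\cdot\alpha$.

Let $Q$ be the set of conditions with all tags in $\gamma\cup\{\infty\}$.
Then $Q\in\mathbb A$, and we identify $Q$ with $\omega$ by a bijection in
$\mathbb A$. Call $q\in Q$ \emph{plausible} if $q\equiv_{\gamma,F}G_\ell$,
where $\ell$ is the size of $q$. Let $B_0$ be the join of
\begin{enumerate}
\item the set of plausible conditions,
\item the set of triples $(q,j,k)$ with $q\in Q$ and $q\Vdash\chi_{j,k}$, and
\item the function listing, for each $q\in Q$, its size and its sets $g^q_m$.
\end{enumerate}
The first of these has an $F$-name by Lemma \ref{lem:tags}. The other two
belong to $\mathbb A$, the second by Lemma \ref{lem:retag}. So
$B_0\in N_F$. We show that the Turing jump $B=B_0'$ is a bound for $Y$.

Suppose that $X\in N_F$ and $X=\Phi_j^Y$. Let $x$ be an $F$-name for $X$,
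and take $p$ in $G$ forcing
\begin{equation}\label{eq:same}
\bigwedge_k\,(x_k\leftrightarrow\chi_{j,k}).
\end{equation}
Let $\ell_0$ be the size of $p$. Say that $q$ \emph{follows} $p$ if $q$ has
size at least $\ell_0$, and $q\uhr\ell_0$ has the same sets $g_m$ as $p$ for
all $m<2\ell_0$. We claim that
\begin{equation}\label{eq:poll}
k\in X\iff\text{some plausible $q$ follows $p$ and forces $\chi_{j,k}$.}
\end{equation}
This makes $X$ c.e.\ in $B_0$, so $X\leq_TB$, as required.

If $k\in X$, then $G_\ell\Vdash\chi_{j,k}$ for some $\ell\geq\ell_0$. By
Lemma \ref{lem:retag}, the $\gamma$-truncation of $G_\ell$ witnesses the
right side of \eqref{eq:poll}.

For the converse, let $q$ be a witness of size $\ell$, and suppose that
$k\notin X$. Take $r$ in $G$, of size at least $\ell$, with
$r\Vdash\neg\chi_{j,k}$. Note that $r\leq p$. We build two extensions of $p$
which disagree about $k$, but which differ only in data that $x$ does not
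mention.

Let $r_0$ be obtained from $r$ by changing to $\infty$ the tag of every node
that is marked in $q$. The parent of such a node is also marked in $q$, so
$r_0$ is a condition. Since $q$ is plausible, these nodes had tags at least
$\gamma$ in $r$. Thus $r_0\equiv_{\gamma,F'}r$, and by Lemma
\ref{lem:retag},
$$r_0\Vdash\neg\chi_{j,k}.$$
A node of $p$ which is marked in $q$ is marked in $p$, so its tag was
already $\infty$. Hence $r_0\leq p$.

Let $r_1$ be obtained from $r_0$ by replacing $g_m^{r_0}$ with $g_m^q$ for
every $m<2\ell$ which is not in $F$. The nodes marked in $q$ have tag
$\infty$ in $r_0$, so $r_1$ is a condition. Since $q$ follows $p$, we have
$r_1\leq p$. Next, $r_1\uhr\ell$ and $q$ have the same sets $g_m$: for
$m\in F$ by plausibility, and for $m\notin F$ by construction. Also by
plausibility, they have the same parent functions, and their tags are equal
or both at least $\gamma$. Thus $r_1\uhr\ell\equiv_{\gamma,F'}q$, and by
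Lemma \ref{lem:retag},
$$r_1\Vdash\chi_{j,k}.$$

Both $r_0$ and $r_1$ force \eqref{eq:same}. So $x_k$ is false for every
generic through $r_0$, and true for every generic through $r_1$. It follows
that $r_0\Vdash\neg x_k$ and $r_1\nVdash\neg x_k$. But $r_0$ and $r_1$ have
identical tags, and differ only in sets $g_m$ with $m\notin F$. So
$r_0\equiv_{\delta,F}r_1$ for every $\delta<\kappa$. Since $\neg x_k$ is an
$F$-sentence, this contradicts Lemma \ref{lem:retag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:hyp} and Proposition \ref{prop:bounded}, the model $M$
satisfies the hypotheses of Proposition \ref{prop:criterion}. So
$M\models\LwCA$.

The sequence $\langle t_n\rangle$ belongs to $M$. By Lemma
\ref{lem:branches}, $g_{2n}$ is the only branch of $t_n$ in $M$. Any
$Y\in M$ lies in some $N_F$, and by the same lemma $Y$ computes a branch of
$t_n$ only if $2n\in F$. So $Y$ computes branches of only finitely many of
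the trees. In particular, $\WAC$ fails in $M$ for the formula ``$X$ is a
branch of $t_n$''.
\end{proof}

\section{Application to the property of Baire}\label{sec:pb}

We recall the definitions from \cite{ADMSW}. A \emph{Borel code} $C$ is like
a formula, except that its leaves are labeled with clopen subsets of
$2^\omega$. For a real $X$, let $C[X]$ be the formula obtained by replacing
each clopen set with the truth value of the statement that $X$ belongs to it.
The code is \emph{completely determined} if every $C[X]$ is. A \emph{Baire
approximation} to $C$ consists of disjoint open sets $U,V$ with dense union,
and dense open sets $D_k$, such that for $X\in\bigcap_kD_k$ the formula
$C[X]$ has an evaluation map with root value $1$ if $X\in U$, and with root
value $0$ if $X\in V$. The principle $\DPB$ states that every completely
determined Borel code has a Baire approximation.

We show that $M$ satisfies $\DPB$. As in \cite{ADMSW}, the approximation is
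found by polling the finite modifications of a Cohen generic.

\begin{lemma}\label{lem:cohen}
If $m$ is odd and $m\notin F$, then $g_m$ is $\Delta^1_1(Z_F)$-generic.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hyp}, a dense set of strings in $\HYP(Z_F)$ has an
$F$-name $x$. Take $p$ in $G$, of size greater than $m$, forcing that $x$ is
dense. Given $q\leq p$, there are a string $s$ extending $g^q_m$ and a
condition $r\leq q$ of size at least $|s|$ with $r\Vdash x_s$. Change
$g^r_m$ so that it extends $s$. The resulting condition still extends $q$,
and it still forces $x_s$ by Lemma \ref{lem:retag}. By genericity, $g_m$
meets the value of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pb}]
Let $C\in N_F$ be a completely determined Borel code in the sense of $M$.
Choose an odd $m\notin F$, and let $F'=F\cup\{m\}$. For a real $X$ and a
string $s$, let $s*X$ be the result of overwriting the first $|s|$ bits of
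$X$ with $s$.

Each formula $C[s*g_m]$ lies in $N_{F'}$ and has an evaluation map in $M$.
By Proposition \ref{prop:bounded} and Lemma \ref{lem:descent}, these maps lie
in $N_{F'}$. By $\SAC$ in $N_{F'}$, a single $Y\in N_{F'}$ computes all of
them. Fix an $F'$-name for $Y$, and let $Y(X)$ be its value when $g_m$ is
replaced by $X$. The function $X\mapsto Y(X)$ is $\Delta^1_1(Z_F)$, and so
is the set
$$E=\{X:\text{for all $s$, $Y(X)$ computes an evaluation map for
$C[s*X]$}\}.$$
Since $g_m\in E$, Lemma \ref{lem:cohen} shows that $E$ is comeager among
the extensions of some string $s_0$. Hence $E^*=\{X:s_0*X\in E\}$ is
comeager.

For $X\in E^*$, the real $Y(s_0*X)$ computes an evaluation map for $C[X]$.
Let $e^X$ be the one with least index, and let
$E_i=\{X\in E^*:e^X(\lambda)=i\}$. The sets $E_0$ and $E_1$ are disjoint and
$\Delta^1_1(Z_F)$, and their union is comeager. By (H3), there are open sets
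$U,V$ and dense open sets $D_k$, coded together in $N_F$, such that on
$\bigcap_kD_k$ the set $U$ agrees with $E_1$ and $V$ agrees with $E_0$. By
the Baire category theorem, $U$ and $V$ are disjoint and their union is
dense.

Finally, let $X\in M$ belong to $\bigcap_kD_k$ and to $U\cup V$. Then $e^X$
is hyperarithmetic in $Z_F\oplus X$, so it belongs to $M$. Its root value is
$1$ if $X\in U$ and $0$ if $X\in V$. Thus $C$ has a Baire approximation in
$M$. We saw in Section \ref{sec:main} that $\WAC$ fails in $M$.
\end{proof}

\section{Questions}\label{sec:questions}

Our counterexample to unique choice has a generic sequence of trees as a
parameter. We do not know whether the parameter is needed.

\begin{question}
Is there an $\omega$-model of $\LwCA$ in which $\WAC$ fails for an arithmetic
formula without set parameters?
\end{question}

Westrick \cite{Westrick} studied the measure-theoretic counterpart of
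$\DPB$. To treat it as in Section \ref{sec:pb}, one would need to know that
Proposition \ref{prop:bounded} survives the addition of random reals.

\begin{question}
Does the statement that every completely determined Borel set is measurable
imply $\WAC$?
\end{question}

Finally, the gap opened by Theorem \ref{thm:main} may contain other
principles of interest.

\begin{question}
Is there a theorem of ordinary mathematics whose $\omega$-models all satisfy
$\LwCA$, which follows from $\WAC$, and which holds in the model $M$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ADMSW}
E.~P. Astor, D.~Dzhafarov, A.~Montalb\'an, R.~Solomon and L.~B. Westrick,
\emph{The determined property of Baire in reverse math},
J. Symb. Log. \textbf{85} (2020), 166--198. arXiv:1809.03940.

\bibitem{Barwise}
J.~Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.

\bibitem{Conidis}
C.~J. Conidis, \emph{Comparing theorems of hyperarithmetic analysis with the
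arithmetic Bolzano--Weierstrass theorem},
Trans. Amer. Math. Soc. \textbf{364} (2012), 4465--4494.

\bibitem{Goh}
J.~L. Goh, \emph{The strength of an axiom of finite choice for branches in
trees}, J. Symb. Log. \textbf{88} (2023).

\bibitem{Hashimoto}
K.~Hashimoto, \emph{Approximation of hyperarithmetic analysis by
$\omega$-model reflection}, arXiv:2411.16338.

\bibitem{Mon06}
A.~Montalb\'an, \emph{Indecomposable linear orderings and hyperarithmetic
analysis}, J. Math. Log. \textbf{6} (2006), 89--120.

\bibitem{Mon08}
A.~Montalb\'an, \emph{On the $\Pi^1_1$-separation principle},
Math. Log. Q. \textbf{54} (2008), 563--578.

\bibitem{Neeman}
I.~Neeman, \emph{The strength of Jullien's indecomposability theorem},
J. Math. Log. \textbf{8} (2008), 93--119.

\bibitem{Sacks}
G.~E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{sosa}
S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition,
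Cambridge University Press, 2009.

\bibitem{Steel}
J.~R. Steel, \emph{Forcing with tagged trees},
Ann. Math. Logic \textbf{15} (1978), 55--74.

\bibitem{TWW}
H.~Towsner, R.~Weisshaar and L.~Westrick,
\emph{Borel combinatorics fail in HYP}, arXiv:2106.13330.

\bibitem{vanWesep}
R.~van Wesep, \emph{Subsystems of second-order arithmetic, and descriptive
set theory under the axiom of determinateness}, Ph.D. thesis, University of
California, Berkeley, 1977.

\bibitem{Westrick}
L.~Westrick, \emph{Completely determined Borel sets and measurability},
arXiv:2001.01881.

\end{thebibliography}

\end{document}
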